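\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}

\begin{document}

\title{\bf A short proof that polynomially integrable convex bodies are ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koldobsky, Merkurjev and Yaskin proved that an infinitely smooth convex body in an odd-dimensional space is an ellipsoid if all derivatives of its parallel section functions, from some order on, vanish at an interior point. We give a short self-contained proof of this theorem. The analytic part is one application of Fourier inversion on the line. The algebraic part is one identity for power sums, followed by unique factorization.
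\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\R^n$, $n\ge 2$. The volumes of its sections by the hyperplanes orthogonal to $\xi\in S^{n-1}$ form the parallel section function
$$A_{K,\xi}(t)=\mathrm{vol}_{n-1}\{x\in K:(x,\xi)=t\},\qquad t\in\R.$$
For an ellipsoid this function is a positive multiple of $\big((t-\alpha)(\beta-t)\big)^{(n-1)/2}$ on its support $[\alpha,\beta]$. When $n$ is odd, this is a polynomial of degree $n-1$.

\begin{definition}[Agranovsky \cite{A}]
We say that $K$ is {\it polynomially integrable} if each $A_{K,\xi}$ agrees on its support with a polynomial, whose degree is bounded independently of $\xi$.
\end{definition}

Agranovsky showed that a smooth body can have this property only when $n$ is odd, and that it is an ellipsoid if the degrees do not exceed $n-1$. He asked whether the restriction on the degrees can be removed. The question grew out of Newton's lemma on ovals and Arnold's problems on algebraically integrable domains; see the survey \cite{ABKVY}.

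Koldobsky, Merkurjev and Yaskin \cite[Theorem 3.7]{KMY} removed the restriction by answering the following local question in the affirmative.

\begin{problem}\label{problem}
Let $n$ be odd, and let the origin be an interior point of an infinitely smooth convex body $K\subset\R^n$. Assume that, for some $N\ge n$,
\begin{equation}\label{hyp}
A_{K,\xi}^{(m)}(0)=0\qquad\text{for all integers } m\ge N \text{ and all } \xi\in S^{n-1}.
\end{equation}
Must $K$ be an ellipsoid?
\end{problem}

Their theorem is also the last step in Shan's recent preprint \cite{S} on Arnold's problem for smooth convex bodies.

The proof in \cite{KMY} has two parts. First, a formula for the fractional derivatives of $A_{K,\xi}$ from \cite{GKS,RY}, continued analytically in the order, shows that $\|x\|_K^k+(-1)^k\|-x\|_K^k$ is a polynomial for all large $k$. Then the ellipsoid is recovered from these polynomials. This takes a count of roots in planar sections, the Jordan--von Neumann theorem, and a study of integral elements in a quadratic extension of the field of rational functions. Yaskin \cite{Y} redid the first part with spherical harmonics and thereby treated non-smooth polynomially integrable bodies, keeping the fractional derivatives and the second part. The account in \cite[Section 3]{ABKVY} shortens the second part, but still rests on its main step, \cite[Theorem 3.6]{KMY}. Boman \cite{B1,B2} found a different approach, through a general theorem on distributions whose Radon transform is supported on the tangent hyperplanes of a convex body. It uses polynomiality of $A_{K,\xi}$ on the whole support rather than the local condition (\ref{hyp}).

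In this note we keep the two-part plan of \cite{KMY} and replace each part by a short direct argument. The first part (Lemma \ref{fourier}) needs no fractional derivatives, analytic continuation or spherical harmonics. For the second (Lemma \ref{algebra}) we consider
$$f(x)=(\|x\|_K-1)(\|-x\|_K+1)$$
and observe that all powers of $f$ are rational functions with a common denominator. Hence $f$ is a polynomial, and $K=\{f\le 0\}$ is an ellipsoid. The passage from a common denominator to polynomiality is classical: it says that a factorial ring is completely integrally closed. Boman \cite[Lemma 5]{B1} applied it to the square of the support function, with a Hankel determinant as the denominator. Here the denominator comes at once from the identity (\ref{identity}), whose case $a=b$ was already used in \cite{KMY}.

\section{Preliminaries}

From now on $K$ contains a ball of radius $r>0$ centered at the origin. Its Minkowski functional is $\|x\|_K=\min\{s\ge0: x\in sK\}$, and $K$ is {\it infinitely smooth} if this functional is $C^\infty$ away from the origin. We write
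$$u(x)=\|x\|_K,\qquad v(x)=-\|-x\|_K.$$
These functions are continuous and positively homogeneous of degree $1$, and $v(x)<0<u(x)$ for $x\ne0$. For $s\ne 0$ of either sign,
\begin{equation}\label{outside}
x\notin sK\quad\Longleftrightarrow\quad v(x)<s<u(x).
\end{equation}

If $K$ is infinitely smooth, then all the derivatives $A_{K,\xi}^{(m)}(t)$ exist and are continuous in $(\xi,t)\in S^{n-1}\times(-r,r)$; cf.\ \cite[Lemma 2.4]{K}. Indeed, in polar coordinates,
$$A_{K,\xi}(t)=\frac1{n-1}\int_{S^{n-1}\cap\xi^\perp}\rho(t\xi,\theta)^{n-1}\,d\theta,$$
where $\rho=\rho(z,\theta)$ is the positive solution of $\|z+\rho\theta\|_K=1$. A ray from an interior point of a convex body crosses the boundary transversally, so $\rho$ is smooth by the implicit function theorem.

Our convention for the Fourier transform is $\widehat\phi(x)=\int\phi(y)e^{-i(x,y)}\,dy$. We use one textbook fact about distributions: a continuous function $p$ of polynomial growth on $\R^n$ is a polynomial if and only if
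\begin{equation}\label{criterion}
\int_{\R^n}p(x)\,\widehat\phi(x)\,dx=0\qquad\text{for all }\phi\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation}
This holds because (\ref{criterion}) says that $\widehat p$ is supported at the origin, that is, $\widehat p$ is a finite linear combination of derivatives of the delta function \cite[Theorem 6.25]{R}.

\begin{lemma}\label{fourier}
Let $K$ be infinitely smooth, let $m\ge n$ be an integer, and put $k=m-n+1$. Then $A_{K,\xi}^{(m)}(0)=0$ for all $\xi\in S^{n-1}$ if and only if $u^k-(-1)^nv^k$ is a polynomial.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(\R^n\setminus\{0\})$ and set
$$h(t)=\int_{\R^n}\frac{\phi(y)}{|y|}\,A_{K,y/|y|}\Big(\frac t{|y|}\Big)\,dy,\qquad t\in\R.$$
This function is bounded, compactly supported and smooth near $0$, and
\begin{equation}\label{first}
h^{(m)}(0)=\int_{\R^n}\frac{\phi(y)}{|y|^{m+1}}\,A^{(m)}_{K,y/|y|}(0)\,dy.
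\end{equation}
By Fubini's theorem, $\widehat{A_{K,\xi}}(s)=\int_Ke^{-is(x,\xi)}dx$. Also $\int_{\R^n}\widehat\phi=(2\pi)^n\phi(0)=0$. Hence, for $s\neq0$,
$$\widehat h(s)=\int_K\widehat\phi(sx)\,dx
=|s|^{-n}\int_{sK}\widehat\phi(x)\,dx
=-|s|^{-n}\int_{\R^n\setminus sK}\widehat\phi(x)\,dx.$$
Since $sK$ contains the ball of radius $r|s|$ centered at the origin and $\widehat\phi$ decreases rapidly, so does $\widehat h$. We may therefore differentiate the inversion formula for $h$ at $0$. By (\ref{outside}),
\begin{equation}\label{second}
\begin{aligned}
2\pi h^{(m)}(0)=\int_\R(is)^m\,\widehat h(s)\,ds
&=-i^m\int_{\R^n}\widehat\phi(x)\int_{v(x)}^{u(x)}\frac{s^m}{|s|^n}\,ds\,dx\\
&=-\frac{i^m}{k}\int_{\R^n}\big(u(x)^k-(-1)^nv(x)^k\big)\,\widehat\phi(x)\,dx.
\end{aligned}
\end{equation}
The order of integration can be changed because $k\ge1$, so that $\int_{v(x)}^{u(x)}|s|^{k-1}ds\le 2(|x|/r)^k$. As $\phi$ is arbitrary, the lemma follows from (\ref{first}), (\ref{second}) and (\ref{criterion}).
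\end{proof}

The equality of (\ref{first}) and (\ref{second}), up to the factor $2\pi$, is a weak form of the formula of \cite{GKS,RY} for integer orders $m\ge n$. An earlier elementary treatment of the formulas of \cite{GKS} for symmetric bodies is in \cite{BFM}.

\section{Main results}

Even dimensions are excluded by the parity argument of \cite[Proposition 3.1]{KMY}, which we include for completeness.

\begin{proposition}\label{even}
If $n$ is even, then no infinitely smooth convex body satisfies {\rm(\ref{hyp})}.
\end{proposition}

\begin{proof}
Otherwise take an even $m\ge N$. Then $k=m-n+1$ is odd, and $\|x\|_K^k+\|-x\|_K^k$ is a polynomial by Lemma \ref{fourier}. Its restriction to a line through the origin is $c|t|^k$ with $c>0$, which is not a polynomial.
\end{proof}

The next lemma is all the algebra that we need in odd dimensions.

\begin{lemma}\label{algebra}
Suppose that $p_k=u^k+v^k$ is a polynomial for every integer $k\ge l$, where $l$ is a positive integer. Then $f=(u-1)(1-v)$ is a polynomial.
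\end{lemma}

\begin{proof}
For $j\ge0$ put $P_j=(uv)^lf^j$. This expression is symmetric in $u$ and $v$, so it expands into a linear combination of the functions
\begin{equation}\label{identity}
u^av^b+u^bv^a=p_ap_b-p_{a+b},\qquad a,b\ge l.
\end{equation}
Thus every $P_j$ is a polynomial on $\R^n$. Away from the origin we have $P_0\ne0$ and $f=P_1/P_0$. Write $P_1/P_0=G/H$ with coprime $G,H\in\R[x_1,\dots,x_n]$. Then $P_jH^j=P_0G^j$, and by unique factorization $H^j$ divides $P_0$ for every $j$. Hence $H$ is constant. So $f$ agrees with a polynomial away from the origin, and by continuity everywhere.
\end{proof}

We can now answer Problem \ref{problem}.

\begin{theorem}[Koldobsky, Merkurjev and Yaskin]\label{main}
Let $n$ be odd. Every infinitely smooth convex body $K\subset\R^n$ that has the origin in its interior and satisfies {\rm(\ref{hyp})} for some $N\ge n$ is an ellipsoid.
\end{theorem}

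\begin{proof}
By Lemma \ref{fourier}, $u^k+v^k$ is a polynomial for every $k\ge N-n+1$. By Lemma \ref{algebra}, so is
$$f=(u-1)(1-v)=Q+L-1,\qquad\text{where } Q=-uv,\quad L=u+v.$$
For $\lambda>0$ we have $f(\lambda x)=\lambda^2Q(x)+\lambda L(x)-1$. Therefore $Q$ and $L$ are the quadratic and linear parts of $f$, and the form $Q(x)=\|x\|_K\|-x\|_K$ is positive definite. Since $1-v>0$,
$$K=\{u\le1\}=\{f\le0\}=\{Q+L\le1\},$$
which is an ellipsoid.
\end{proof}

\begin{remark}
Smoothness served only to differentiate $h$ near $0$. Let $K$ be any convex body with the origin in its interior, and suppose that each $A_{K,\xi}$ is a polynomial of degree less than $N$ on $(-r,r)$. Interpolation at $N$ fixed points shows that the coefficients are bounded measurable functions of $\xi$. Then $h$ is a polynomial of degree less than $N$ near $0$, and the proofs of Proposition \ref{even} and Theorem \ref{main} go through. Since polynomial integrability is preserved by translations, we recover the result of \cite{Y} that every polynomially integrable convex body, smooth or not, is an ellipsoid in an odd-dimensional space.
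\end{remark}

\begin{remark}
Like Theorem \ref{main}, Theorem 3.7 of \cite{KMY} assumes (\ref{hyp}) for both parities of $m$, while Problem 1.3 there mentions only even $m$. The odd orders cannot be omitted. Let $n\ge3$ be odd and define $K$ by
$$\|x\|_K^2=|x|^2+\varepsilon x_1|x|.$$
For small $\varepsilon>0$ the Hessian of the right-hand side is uniformly close to $2I$ on $\R^n\setminus\{0\}$, so $K$ is an infinitely smooth convex body. The odd powers of $|x|$ cancel in
$$u^{2j}+v^{2j}=(|x|^2+\varepsilon x_1|x|)^j+(|x|^2-\varepsilon x_1|x|)^j,$$
so Lemma \ref{fourier} gives $A^{(m)}_{K,\xi}(0)=0$ for all $\xi$ and all even $m>n$. If $K$ were an ellipsoid, it would satisfy (\ref{hyp}), and $uv$ would be a polynomial by the proof of Theorem \ref{main}. But at $x=(t,1,0,\dots,0)$ we have $(uv)^2=(t^2+1)\big((1-\varepsilon^2)t^2+1\big)$, which has four simple complex roots and so is not a square.
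\end{remark}

\end{document}
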